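\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A Short Proof of Logarithmic Stability for an Unknown Moving Boundary
in a Stochastic Parabolic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liao and L\"u stated a logarithmic stability estimate for recovering a moving
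boundary from an interior observation of a stochastic parabolic equation. We
give a short proof, based on convexity, a maximum principle for the second
moment and one frequency inequality. No Carleman estimate is used, and the
exponent obtained is independent of time and of the size of the solutions. The
original statement needs a correction. Our proof, like the original one,
requires the boundary input to be supported away from the unknown boundary and
the constant to depend on the speed of that boundary. With neither requirement,
we show by an example that the estimate is false, and we prove that the correct
rate is doubly logarithmic.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 35R30, 60H15

\medskip
\noindent{\bf Key Words}. stochastic parabolic equation, moving boundary,
logarithmic stability, frequency function, maximum principle.

\section{Introduction}

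We first fix the setting. Let $T>0$, and let $W$ be a real Brownian motion on a
complete filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$.
For a Banach space $\mathbf H$, the adapted $\mathbf H$-valued processes that
are continuous in mean square form the space
$C_{\mathbb F}([0,T];L^2(\Omega;\mathbf H))$. We write $\B_r(x)$ for an open
ball of $\R^n$, $\B_r=\B_r(0)$, and $\mathbf d$ for the Hausdorff distance.

\begin{condition}\label{c1}
For $i=1,2$ and $t\in[0,T]$, $G_i(t)$ is a smooth domain with
$O_0\subset G_i(t)\subset O$, where $O_0\neq\emptyset$ and $O$ are fixed bounded
open sets, and $G_1(0)=G_2(0)$. There are smooth diffeomorphisms
$\tau_i(t,\cdot):\overline{G_i(0)}\to\overline{G_i(t)}$ that depend on $t$ in a
$C^1$ manner. The boundary $\partial G_i(t)$ is the disjoint union of a fixed
part $\Gamma$ and an unknown part $I_i(t)$.
\end{condition}

In particular $V:=\max_i\sup|\partial_t\tau_i|$ is finite. Let $u_i$ solve
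\begin{equation}\label{eq}
\left\{\begin{array}{ll}
du_i-\Delta u_i\,dt=(a_1\cdot\nabla u_i+b_1u_i)\,dt+c_1u_i\,dW&\text{in }G_i(t),\\
u_i=f\ \text{ on }\Gamma,\qquad u_i=0\ \text{ on }I_i(t),\\
u_i(0)=u_0&\text{in }G_i(0).
\end{array}\right.
\end{equation}
The coefficients are adapted, $a_1,b_1,c_1,\nabla c_1$ are bounded, and $f$ is
deterministic. The problem is to estimate $\mathbf d(G_1(t),G_2(t))$ by the size
of $u_1-u_2$ in $O_0$.

For deterministic equations, logarithmic estimates of this kind were proved in
\cite{ABRV,CRV} for fixed boundaries and in \cite{V} for moving ones. The
stochastic problem was posed and studied by Liao and L\"u \cite{LL}, under the
following hypotheses.

\begin{condition}\label{c2}
There is $F>0$ with $\|f(t,\cdot)\|_{L^\infty(\Gamma)}^2\ge F$ for all
$t\in(0,T]$.
\end{condition}

\begin{assumption}\label{a1}
$u_i\circ\tau_i\in C_{\mathbb F}([0,T];L^2(\Omega;C^1(\overline{G_i(0)})))$, and
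$\E\|u_i(t)\|^2_{W^{1,\infty}(G_i(t))}\le\kappa_0^2$ for all $t$, where
$\kappa_0\ge e$.
\end{assumption}

This bound is printed without the squares in \cite{LL}, but the proofs there use
it in the above form.

\begin{assumption}\label{a2}
There is $R_0>0$ such that, for $x\in\partial G_i(t)$ with outer unit normal
$\nu$: (i) $\B_{R_0}(x-R_0\nu)\subset G_i(t)$; (ii) $(x-y)\cdot\nu\ge0$ for all
$y\in G_i(t)\cap\B_{R_0}(x)$.
\end{assumption}

\begin{assumption}\label{a3}
There is $E\ge1$ such that $\B_{ER}(x)\subset G_i(t)$ implies
$\B_R(x)\subset G_i(s)$ for $\max\{t-R^2,0\}<s<t$.
\end{assumption}

We suppose throughout that all of these hold and that, for some $\eps\in(0,1)$,
\begin{equation}\label{obs}
\sup_{t\in(0,T]}\E\int_{O_0}|u_1-u_2|^2dx\le\eps .
\end{equation}
The letter $C\ge1$ denotes constants that depend only on $O,T,O_0,F,R_0,E$ and
the bounds for the coefficients. Put $K(t)=\kappa_0e^{1/\sqrt t}$.

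\begin{theorem}\label{t1}
If $\eps<1/e$, then for every $t_0\in(0,T]$,
\[
\mathbf d(G_1(t_0),G_2(t_0))\le K(t_0)^C\,(\ln|\ln\eps|)^{-1/C}.
\]
Already for the heat equation in the plane, the double logarithm cannot be
replaced by a single one.
\end{theorem}

A single logarithm therefore requires something more. Since the experimenter
chooses $f$, the following condition can be arranged. It is automatic when
$n=1$.

\begin{condition}\label{c3}
There is $\varrho>0$ such that $f(t,x)=0$ whenever $x\in\Gamma$ lies within
distance $\varrho$ of $\bigcup_{i,s}I_i(s)$.
\end{condition}

Whenever this condition is assumed, $C$ may also depend on $\varrho$ and $V$.
Here is the main result.

\begin{theorem}\label{t2}
Under Condition \ref{c3}, for every $t_0\in(0,T]$,
\begin{equation}\label{main}
\mathbf d(G_1(t_0),G_2(t_0))\le\exp\big(K(t_0)^C\big)\,|\ln\eps|^{-1/C}.
\end{equation}
In particular, with $\gamma(t)=(\ln\kappa_0)^2+e^{1/t^{n/2}}$,
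\begin{equation}\label{LL}
\mathbf d(G_1(t_0),G_2(t_0))\le
\exp\big(e^{\gamma(t_0)^C}\big)\,|\ln\eps|^{-\gamma(t_0)^{-C}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{LL} asserts \eqref{LL} without Condition \ref{c3} and with
$C$ independent of $V$. We do not prove that assertion: by the second part of
Theorem \ref{t1}, it is false. The argument of \cite{LL} needs both of our
amendments. Its boundary inequality \cite[Theorem 3.1]{LL} requires a ball that
misses $\Gamma$, but is applied with a fixed radius at points of $I_1(t_0)$ that
may be close to $\Gamma$. Its integrations by parts in time produce terms
containing the velocity of the boundary. We leave open whether one of the two
amendments would be enough.
\end{remark}

Three observations shorten the proof. First, Assumption \ref{a2} forces the
domains to be convex. Smallness can then be propagated along segments, and the
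regularity of $G_1(t)\cap G_2(t)$ is never an issue. Second, $\E u^2$ is a
subsolution of a deterministic equation, so the maximum principle replaces the
energy estimates and the higher regularity used in \cite{LL}. Third, in a
suitable moving frame the domain expands in self-similar variables, so one
frequency inequality works both in the interior and at the moving boundary.

The general plan is that of \cite{ABRV,CRV,V,LL}. The Gaussian frequency is due
to Poon \cite{P}, and is related to the backward uniqueness argument of Bardos
and Tartar \cite{BT}. For its use on convex domains see \cite{AEK,PW}.
Stochastic versions on fixed domains are due to L\"u and Yin \cite{LY} and to
Liu, Yang, Zeng and Zhang \cite{LYZZ}, who derive an interior two-ball
one-cylinder inequality from it. Our passage from a frequency bound to doubling
follows Escauriaza, Fern\'andez and Vessella \cite[Section 2]{EFV}. We use none
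of these results without proof.

Section \ref{s2} contains the basic estimates, and Section \ref{s3} the unique
continuation results. The stability estimates are proved in Section \ref{s4}.
The example for Theorem \ref{t1} is in the Appendix.

\section{Basic estimates for stochastic parabolic equations}\label{s2}

The first lemma is a case of Tietze's theorem on local convexity.

\begin{lemma}
Each $G_i(t)$ is convex.
\end{lemma}

\begin{proof}
Otherwise, by moving one end of a segment along a path in $G_i(t)$, we find a
segment in $\overline{G_i(t)}$ that has both ends in $G_i(t)$ and meets the
boundary. Near a meeting point, $G_i(t)$ lies strictly on one side of the
tangent hyperplane, by Assumption \ref{a2}(ii). So the segment lies in this
hyperplane, and its nearby points are boundary points too. The meeting points
thus form an open and closed subset of the segment, which is absurd.
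\end{proof}

Put $\cG(t)=G_1(t)\cap G_2(t)$ and fix a ball $\B_{r_0}(z)\subset O_0$ with
$r_0\le1$. If $D$ is $G_i(t)$ or $\cG(t)$, then
$\delta(x):=\min\{\dist(x,\partial D),r_0\}$ is concave on $\overline D$. Hence
\begin{equation}\label{cone}
\delta(x+\theta(z-x))\ge(1-\theta)\delta(x)+\theta r_0,\qquad 0\le\theta\le1 .
\end{equation}
Also, the support function of $G_i(t)$ is $V$-Lipschitz in $t$.

A \emph{solution} on an open set $Q\subset\R^{1+n}$ is an adapted weak solution
$u$ of the differential equation in \eqref{eq} such that $u$ and $\nabla u$ are
continuous on $\overline Q$ with values in $L^2(\Omega)$. We write $m=\E u^2$,
and call $u$ \emph{normalized} if $\E(u^2+|\nabla u|^2)\le1$. By Assumption
\ref{a1}, $u_i/\kappa_0$ and $(u_1-u_2)/2\kappa_0$ are normalized. For a
normalized solution, $\sqrt m$ is $1$-Lipschitz in $x$ on convex sets.

\begin{lemma}\label{max}
Let $u$ be a solution on a bounded open set $Q\subset(t_1,t_2)\times\R^n$, and
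let $P\in C(\overline Q)$ solve the heat equation in $Q$. If $m\le P$ on
$\partial Q\cap\{t<t_2\}$, then $m\le e^{C(t_2-t_1)}P$ on $\overline Q$.
\end{lemma}

\begin{proof}
It\^o's formula gives, in the sense of distributions,
\[
\partial_tm-\Delta m
=\E\big(-2|\nabla u|^2+2u\,a_1\cdot\nabla u+(2b_1+c_1^2)u^2\big)\le Cm .
\]
Apply the weak maximum principle to the continuous subsolution
$e^{-C(t-t_1)}m-P$.
\end{proof}

Let $\Phi_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. Denote by
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm for the
measure $\mathbb P\otimes\Phi_1(\xi)d\xi$. The operator
$\cL=\Delta-\frac12\xi\cdot\nabla$ is associated with the form
$\|\nabla U\|^2$.

\begin{theorem}\label{freq}
Let $\cO_\sigma$, $\sigma_0\le\sigma\le\sigma_1$, be bounded convex domains that
increase with $\sigma$ and are Lipschitz in $\sigma$ for $\mathbf d$. Let
$U,g,h$ be adapted, with $U(\sigma),h(\sigma)\in L^2(\Omega;H^1_0(\cO_\sigma))$.
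Suppose that $U$, extended by zero, is continuous with values in
$L^2(\Omega;H^1(\R^n))$, and that
\[
dU=(\cL U+g)\,d\sigma+h\,dB\quad\text{in }\cO_\sigma ,
\]
where $B$ is a Brownian motion. Assume $H:=\|U\|^2>0$ and put
$N=1+\|\nabla U\|^2/H$. If $\|g\|^2+\|h\|^2+\|\nabla h\|^2\le\beta NH$ for a
continuous function $\beta\le1/16$, then
\begin{equation}\label{HN}
-3N\le(\ln H)'\le2-N,\qquad
N(\sigma)\le N(\sigma_0)\exp\Big(2\int_{\sigma_0}^\sigma\beta\Big).
\end{equation}
\end{theorem}

\begin{proof}
It\^o's formula for the squared $L^2$ norm holds on these domains with no
boundary term. To see this, insert the cutoff
$\min\{1,(k\dist(\xi,\cO_\sigma^c)-1)_+\}$. Its first derivatives in
$(\sigma,\xi)$ are $O(k)$ and are supported within $2/k$ of the boundary. By
Hardy's inequality in $H^1_0(\cO_\sigma)$, the terms containing them tend to
zero as $k\to\infty$. Thus
\[
H'=-2(N-1)H+2\langle g,U\rangle+\|h\|^2 .
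\]
Since $2|\langle g,U\rangle|\le NH/2$ and $\|h\|^2\le NH/16$, the first
assertion follows.

As $N$ is continuous, the second assertion follows if its lower right Dini
derivative is at most $2\beta N$ everywhere. We check this at an arbitrary
point, which we translate to $\sigma=0$. Let $\mu=N(0)-1$ and
$q(Y)=\|\nabla Y\|^2-\mu\|Y\|^2$, so that $q(U(0))=0$. Let a tilde denote
multiplication by $e^{\mu\sigma}$, and set
\[
X=U(0)+\int_0^\sigma\tilde h\,dB,\qquad Z=\tilde U-X,\qquad y=\|Z\|^2 .
\]
Because the domains increase, $X(\sigma)$ and $Z(\sigma)$ take values in
$H^1_0(\cO_\sigma)$. Moreover $dZ=((\cL+\mu)\tilde U+\tilde g)\,d\sigma$ in
$\cO_\sigma$. Hence, by polarization,
\begin{equation}\label{y}
y'=q(X)-q(\tilde U)-q(Z)+2\langle\tilde g,Z\rangle .
\end{equation}
Now $q(X)=\int_0^\sigma q(\tilde h)$ by It\^o's isometry, $-q(Z)\le\mu y$, and
$2\langle\tilde g,Z\rangle\le\sigma\|\tilde g\|^2+y/\sigma$. So for almost every
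$\sigma>0$,
\[
q(\tilde U)\le\int_0^\sigma\|\nabla\tilde h\|^2+\sigma\|\tilde g\|^2
-\sigma e^{\mu\sigma}\big(e^{-\mu\sigma}y/\sigma\big)'.
\]
The right side of \eqref{y} tends to zero as $\sigma\downarrow0$, so the
nonnegative function $e^{-\mu\sigma}y/\sigma$ does too. Its derivative therefore
cannot be negative almost everywhere on any interval $(0,\sigma')$. Along some
sequence $\sigma\downarrow0$ we get
\[
e^{2\mu\sigma}H(\sigma)\big(N(\sigma)-N(0)\big)=q(\tilde U)
\le\sigma\big(2\beta(0)N(0)H(0)+o(1)\big),
\]
which is the required bound.
\end{proof}

\section{Quantitative unique continuation}\label{s3}

Fix $\eta=1/64$. The next theorem covers interior points, by taking
$G(t)\equiv\B_1$, as well as boundary points.

\begin{theorem}\label{doub}
Let $G(t)$, $-1\le t\le0$, be bounded convex domains, Lipschitz in $t$, such
that $(a-t)^{-1/2}G(t)$ increases with $t$ for each $a\in(0,1]$. Let $u$ be a
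normalized solution in $G(t)\cap\B_1$ that vanishes on $\partial G(t)\cap\B_1$.
Extend $m$ by zero and put $S(r)=\sup_{\B_r}m(0,\cdot)$. There are
$\lambda_0\ge3$ and $C$, depending only on $n$ and the bounds for the
coefficients, such that if $\lambda\ge\lambda_0$ and $S(\eta)\ge e^{-\lambda}$,
then
\begin{align}
S(r)&\ge r^{C\lambda}&&\text{for }0<r\le\eta,\label{d1}\\
\sup_{[-R^2,0]\times\B_R}m&\le(\lambda R/r)^{C\lambda}S(r)
&&\text{for }0<r\le R\le\eta/\lambda.\label{d2}
\end{align}
\end{theorem}

\begin{proof}
Take $\chi\in C_0^\infty(\B_1;[0,1])$ equal to $1$ on $\B_{1/2}$, and let
$v=\chi u$, extended by zero. We use the bound
$\int_{|x|>r}\Phi_s\le Ce^{-r^2/8s}$. Put $b=\eta^2/\lambda$ and
\[
H_a(s)=\int\E v(a-s,x)^2\,\Phi_s(x)\,dx,\qquad 0<a\le b/2,\quad a\le s\le eb .
\]
Note that $H_a\le1$ and $e^{-1/(128s)}=e^{-32\lambda b/s}$.

\smallskip
{\bf Step 1.} We bound $H_a$ from below on $[b,eb]$. Let $\psi:\R^n\to[0,2]$ be
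continuous, equal to $0$ on $\B_{3/8}$ and to $2$ outside $\B_{1/2}$. Apply
Lemma \ref{max} in $G(t)\cap\B_{1/2}$ with
$P=\Phi_{t-t_1}*(\E v(t_1)^2+\psi)$. This is allowed because $P\ge1$ on
$|x|=1/2$. We obtain
\begin{equation}\label{fw}
m(t,y)\le C\,\big(\Phi_{t-t_1}*\E v(t_1)^2\big)(y)+Ce^{-1/(128(t-t_1))},
\qquad t_1<t\le0,\quad |y|\le\tfrac18 .
\end{equation}
Take $t=0$ and $t_1=a-s$ with $s\in[b,eb]$, so that $\Phi_{s-a}\le C\Phi_s$.
Since $\E v^2\le1$ and $\int\Phi_s(y-x)^2\Phi_s(x)^{-1}dx=e^{|y|^2/2s}$, the
Cauchy--Schwarz inequality gives
\[
e^{-\lambda}\le S(\eta)\le Ce^{\lambda/4}H_a(s)^{1/2}+Ce^{-11\lambda}.
\]
Hence $H_a\ge e^{-3\lambda}$ on $[b,eb]$, if $\lambda_0$ is large.

\smallskip
{\bf Step 2.} We bound the frequency. Put $\sigma=-\ln s$ and
$U(\sigma,\xi)=v(a-s,\sqrt s\,\xi)$, so that $\|U\|^2=H_a(s)$. On the increasing
domains $s^{-1/2}G(a-s)$ we have $dU=(\cL U+g)d\sigma+h\,dB$, where $B$ is the
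time-changed Brownian motion and
\[
h=\sqrt s\,c_1U,\qquad
g=\sqrt s\,a_1\cdot\nabla U+sb_1U
-s\,(u\,a_1\cdot\nabla\chi+2\nabla\chi\cdot\nabla u+u\Delta\chi).
\]
The last bracket has bounded second moment and vanishes for $|x|<1/2$. Thus
\[
\|g\|^2+\|h\|^2+\|\nabla h\|^2\le Cs\,\big(\|U\|^2+\|\nabla U\|^2+e^{-1/(32s)}\big).
\]
For large $\lambda_0$, Theorem \ref{freq} therefore applies with $\beta=Cs$ on
every interval where
\begin{equation}\label{boot}
H_a(s)\ge e^{-1/(128s)}=e^{-32\lambda b/s}.
\end{equation}
By Step 1, $[b,eb]$ is such an interval. It has length one in $\sigma$, and
integrating $(\ln H)'\le2-N$ yields a point $s_1\in[b,eb]$ where
$N\le2+3\lambda\le4\lambda$. Now let $s$ decrease from $s_1$. As long as
\eqref{boot} holds, \eqref{HN} gives
\begin{equation}\label{N}
N\le5\lambda,\qquad H_a(s)\ge e^{-3\lambda}\,(s/eb)^{15\lambda}.
\end{equation}
The last quantity is at least $e^{-24\lambda b/s}$, which is strictly larger
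than the bound in \eqref{boot}. By continuity, \eqref{boot} and \eqref{N} hold
for all $s\in[a,b]$.

\smallskip
{\bf Step 3.} We pass from Gaussian weights to balls. The identity
$\operatorname{div}(\xi\Phi_1)=(n-|\xi|^2/2)\Phi_1$ and an integration by parts
give $\|\,|\xi|U\|^2\le4n\|U\|^2+16\|\nabla U\|^2\le16nNH$. Taking $s=a$ and
writing $J(a)=H_a(a)$, we get
\begin{equation}\label{mom}
\int|x|^2\,\E v(0,x)^2\,\Phi_a(x)\,dx\le80n\lambda a\,J(a),\qquad 0<a\le b/2 .
\end{equation}
For $a_r=r^2/(160n\lambda)$, it follows that at least half of the integral
$J(a_r)$ comes from $\B_r$. So $J(a_r)\le2S(r)$, and \eqref{N} gives \eqref{d1}.

Since $\partial_a\Phi_a\le|x|^2\Phi_a/4a^2$, \eqref{mom} also gives
$aJ'(a)\le20n\lambda J(a)$. Take $a=R^2$, and note that $3a\le b$. Apply
\eqref{fw} with $t_1=-2a$, $t\in[-a,0]$ and $|y|\le R$. Then
$\Phi_{t-t_1}(y-\cdot)\le C\Phi_{3a}$, and the last term of \eqref{fw} is at
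most $CH_a(3a)$ by \eqref{boot}. Using \eqref{HN} and \eqref{N}, we find
\[
m(t,y)\le CH_a(3a)\le C\,3^{15\lambda}J(R^2)
\le C\,3^{15\lambda}(R^2/a_r)^{20n\lambda}J(a_r).
\]
This proves \eqref{d2}.
\end{proof}

In the interior, \eqref{d1} amounts to a Harnack inequality for $-\ln m$. Fix
$t\in(0,T]$, and let $(u,D,\ell)$ be one of
\[
\big(u_1/\kappa_0,\ G_1(t),\ \min\{r_0,\sqrt t\}\big),\qquad
\big((u_1-u_2)/2\kappa_0,\ \cG(t),\ r_0\big).
\]
For $x\in D$ put
\[
\rho(x)=\frac{\eta}{4E}\min\{\delta(x),\ell\},\qquad
A(x)=\lambda_0-\ln\sup_{\B_{\rho(x)}(x)}m(t,\cdot)\in[\lambda_0,\infty].
\]

\begin{proposition}\label{harn}
We have $\Lambda^{-1}A(z)\le A(x)\le\Lambda A(z)$, where
$\Lambda=e^{C/\ell}\delta(x)^{-C}$.
\end{proposition}

\begin{proof}
Let $R=4\rho(x)/\eta\le1$. By Assumption \ref{a3}, $u$ is a solution on
$(t-R^2,t)\times\B_R(x)$. Indeed, in the first case $R^2\le t$. In the second
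case $u(0)=0$, and we extend $u$ and the coefficients by zero to negative times.
Parabolic rescaling by $R\le1$ preserves the normalization and the bounds for
the coefficients. So \eqref{d1}, with $r=\eta/4$, gives
\[
A(x)\le C\Big(\lambda_0-\ln\sup_{\B_{4\rho(x)}(x)}m(t,\cdot)\Big).
\]
The function $\rho$ is $\frac14$-Lipschitz. Hence $|x-x'|\le\rho(x)/2$ implies
$A(x)\le CA(x')$ and $A(x')\le CA(x)$. By \eqref{cone}, the segment from $x$ to
$z$ is traversed in at most $C(1/\ell+|\ln\delta(x)|)$ such steps.
\end{proof}

Let $m_i=\E u_i^2/\kappa_0^2$, extended by zero outside $\overline{G_i(t)}$. From
now on fix $t_0\in(0,T]$ and write $K=K(t_0)$. For $x_0\in\partial G_1(t_0)$,
put $S(r)=\sup_{\B_r(x_0)}m_1(t_0,\cdot)$.

\begin{proposition}\label{low}
{\rm(i)} $S(r)\ge\exp(-K^Cr^{-C})$ for $0<r\le1$.

{\rm(ii)} Let Condition \ref{c3} hold and let $x_0\in I_1(t_0)$. If
$\lambda\ge K^C$ and $0<r\le R\le\lambda^{-2}$, then
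\[
S(r)\ge r^{C\lambda},\qquad
\sup_{[t_0-R^2,t_0]\times\B_R(x_0)}m_1\le(\lambda R/r)^{C\lambda}S(r).
\]
\end{proposition}

\begin{proof}
(i) Start at a point of $\Gamma$ where $m_1(t_0,\cdot)\ge F/2\kappa_0^2$ and move
towards $z$. Since $\sqrt{m_1}$ is $1$-Lipschitz, \eqref{cone} gives a point $x$
with $\delta(x)\ge1/(C\kappa_0)$ and $m_1(t_0,x)\ge1/(C\kappa_0^2)$. By
Proposition \ref{harn}, $A(z)\le K^C$. Let $x'$ be the point of the segment
$[x_0,z]$ at distance $r_0r/2$ from $x_0$. Then $\delta(x')\ge r/C$ and
$\B_{\rho(x')}(x')\subset\B_r(x_0)$. A second use of Proposition \ref{harn}
gives $A(x')\le K^Cr^{-C}$.

(ii) Let $k=3V/r_0$ and $p(t)=x_0-k(t_0-t)(z-x_0)$. Choose
$R_1=\min\{\sqrt{t_0},1/C\}$ so that $3kR_1^2\le1$, $|p'|R_1\le1$ and
$2R_1\le\varrho$. Let $0<a\le R_1^2$, $t\in[t_0-R_1^2,t_0]$ and $s=a+t_0-t$. We
claim that $s^{-1/2}(G_1(t)-p(t))$ increases with $t$.

Fix a unit vector $\zeta$. Let $h(t)$ be the support function of $G_1(t)-x_0$ in
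the direction $\zeta$, and let $j=(z-x_0)\cdot\zeta$. Then $|h'|\le V$,
$h\ge-Vs$ and $j\le h-r_0$. With $\theta=k(s+a)\in[ks,1]$,
\begin{align*}
2s^{3/2}\frac{d}{dt}\,\frac{h+k(t_0-t)j}{\sqrt s}
&=h+2sh'-\theta j\\
&\ge(1-\theta)h+\theta r_0-2Vs\ \ge\ (kr_0-3V)s=0 .
\end{align*}
This proves the claim.

Passing to the variable $x-p(t)$ only adds $p'$ to the drift $a_1$. Also
$\B_{R_1}(p(t))\subset\B_\varrho(x_0)$, so $u_1$ vanishes on
$\partial G_1(t)\cap\B_{R_1}(p(t))$ by Condition \ref{c3}. Thus Theorem
\ref{doub} applies to $u_1/\kappa_0$ in this frame, rescaled by $R_1$. By (i),
$\lambda\ge K^C$ ensures $S(\eta R_1)\ge e^{-\lambda}$ and
$\lambda\ge\max\{\lambda_0,2/(\eta R_1)\}$. Finally,
$\B_R(x_0)\subset\B_{2R}(p(t))$ for $t\in[t_0-R^2,t_0]$. Both estimates now
follow from \eqref{d1} and \eqref{d2}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}

We may assume $|\ln\eps|\ge e$, since otherwise all the estimates follow from
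the boundedness of $O$.

\begin{proposition}\label{small}
For $t\in(0,T]$ and $x\in\cG(t)$, with $\delta$ taken relative to $\cG(t)$,
\begin{equation}\label{in}
\kappa_0^{-2}\,\E|u_1-u_2|^2(t,x)\le C\exp\big(-\delta(x)^C|\ln\eps|/C\big).
\end{equation}
Moreover,
\begin{equation}\label{out}
m_1(t_0,\cdot)\le C|\ln\eps|^{-1/C}\quad\text{on }
G_1(t_0)\setminus\overline{G_2(t_0)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $u=(u_1-u_2)/2\kappa_0$. As $\sqrt m$ is $1$-Lipschitz, \eqref{obs} gives
$m^{1+n/2}\le C\eps$ on $\B_{r_0/2}(z)$. Since $A\ge1$, it follows that
$A(z)\ge|\ln\eps|/C$. Proposition \ref{harn} now gives \eqref{in}.

For $y\in\overline{\cG(t)}$, apply \eqref{in} at $y+\theta(z-y)$. This gives
$\sqrt{m(t,y)}\le C\theta+C\theta^{-C}|\ln\eps|^{-1}$ for $0<\theta\le1$.
Optimizing in $\theta$, we get $m\le C|\ln\eps|^{-1/C}$ on $\overline{\cG(t)}$.

To obtain \eqref{out}, we apply Lemma \ref{max}, with $P$ constant, to $u_1$ on
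\[
Q=\{(t,x):0<t<t_0,\ x\in G_1(t)\setminus\overline{G_2(t)}\}.
\]
Let $(t,x)\in\partial Q$ with $t<t_0$. If $x\in G_1(t)$, then $t>0$ and
$x\in\partial G_2(t)\setminus\Gamma$. So $u_2(t,x)=0$ and $m_1=4m$ at this point.
If $x\in\partial G_1(t)$, take $(t_k,x_k)\in Q$ tending to $(t,x)$. The ray from
$z$ through $x_k$ leaves $G_1(t_k)$ at a point $y_k$. By convexity,
$y_k\notin\overline{G_2(t_k)}$ and $y_k\to x$. Hence $y_k\in I_1(t_k)$, and
$u_1(t,x)=0$ by continuity. In both cases $m_1(t,x)\le C|\ln\eps|^{-1/C}$.
\end{proof}

Suppose that $d:=\mathbf d(G_1(t_0),G_2(t_0))>0$. By symmetry we may assume that
$d=\dist(x_0,G_2(t_0))$ for some $x_0\in\overline{G_1(t_0)}$. Choose coordinates
in which $x_0=0$ and the nearest point of $\overline{G_2(t_0)}$ is $de_n$. The
convexity of $G_2(t_0)$ and the maximality of $d$ give
\begin{equation}\label{half}
G_2(t_0)\subset\{x_n>d\},\qquad G_1(t_0)\subset\{x_n>0\}.
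\end{equation}
Thus $x_0\in I_1(t_0)$, and by \eqref{out},
\begin{equation}\label{S}
S(r)\le C|\ln\eps|^{-1/C}\quad\text{for }r\le d .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Take $r=\min\{d,1\}\ge d/C$. Proposition \ref{low}(i) and \eqref{S} give
$\ln|\ln\eps|\le K^Cd^{-C}$, which is the desired estimate. The second assertion
is proved in the Appendix.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Let $\lambda=K^{C_1}$ with $C_1$ large. If $d\ge e^{-\lambda^2}$, take
$r=e^{-\lambda^2}$ in Proposition \ref{low}(ii) and in \eqref{S}. This gives
$|\ln\eps|\le e^{C\lambda^3}$, and \eqref{main} follows because $d\le C$.

Assume therefore that $L:=\ln(1/d)>\lambda^2$. By the choice of $C_1$, $L$ is as
large as we wish. It suffices to derive a contradiction from
$|\ln\eps|\ge d^{-C_2}$, with $C_2$ large. Put
\[
r=dL^2,\qquad\theta=d^{3/2},\qquad
\cQ_R=[t_0-R^2,t_0]\times[-R,R]^n,\qquad M=\sup_{\cQ_r}m_1 .
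\]

{\bf Step 1.} In $\cQ_r$ the two boundaries are almost flat. Note that
$r^2/\theta=e^{-L/2}L^4$ is small. By \eqref{half} and the bound on the speed,
\[
G_1(t)\subset\{x_n>-\theta\},\qquad G_2(t)\subset\{x_n>d-\theta\}
\qquad\text{for }t_0-r^2\le t\le t_0 .
\]
By Assumption \ref{a2}(i), $\B_{R_0}(R_0e_n)\subset G_1(t_0)$ and
$\B_{R_0}((d+R_0)e_n)\subset G_2(t_0)$. So every $(t,x)\in\cQ_r$ with
$x_n\ge d+\theta$ satisfies $x\in\cG(t)$ and
$\delta(x)\ge\theta-Cr^2\ge\theta/2$. For large $C_2$, \eqref{in} then gives
\begin{equation}\label{swap}
m_1\le2m_2+e^{-L^2},\qquad m_2\le2m_1+e^{-L^2}
\qquad\text{on }\cQ_r\cap\{x_n\ge d+\theta\}.
\end{equation}
By Condition \ref{c3}, $u_i$ vanishes on $\partial G_i(t)$ within $\cQ_r$.

\smallskip
{\bf Step 2.} We use a barrier in a thin slab. Let $R\in\{r,r/2\}$, $|p|\le d$
and $0<h\le2d$. Suppose that $G_i(t)\subset\{x_n>p\}$ for $t_0-R^2\le t\le t_0$,
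and that $m_i\le M'$ on $\cQ_R\cap\{x_n=p+h\}$. The function
\[
P=M'\,\frac{x_n-p}{h}+2\cos\frac{x_n-p}{h}\,
\Big(e^{-(t-t_0+R^2)/h^2}+\sum_{j<n}\frac{\cosh(x_j/h)}{\cosh(R/h)}\Big)
\]
solves the heat equation. On $\cQ_R\cap\{p\le x_n\le p+h\}$ it is nonnegative.
It is at least $M'$ on the face $x_n=p+h$, and at least $1$ on the faces
$t=t_0-R^2$ and $|x_j|=R$, $j<n$. Lemma \ref{max}, applied to the part of this
set inside $G_i(t)$, gives
\begin{equation}\label{slab}
m_i\le CM'\,\frac{x_n-p}{h}+Ce^{-R/4d}
\quad\text{on }\cQ_{R/2}\cap\{p\le x_n\le p+h\}.
\end{equation}

{\bf Step 3.} Apply \eqref{slab} with $i=2$, $R=r$ and the slab
$d-\theta\le x_n\le2d$. By \eqref{swap} we may take $M'=2M+e^{-L^2}$. Hence
\[
m_2\le C\sqrt d\,M+Ce^{-L^2/4}\quad\text{on }\cQ_{r/2}\cap\{x_n=d+\theta\}.
\]
By \eqref{swap}, $m_1$ obeys the same bound there. Now apply \eqref{slab} with
$i=1$, $R=r/2$ and the slab $-\theta\le x_n\le d+\theta$. We obtain
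\[
S(d)\le C\sqrt d\,M+Ce^{-L^2/8}.
\]
On the other hand, since $\lambda<\sqrt L$, Proposition \ref{low}(ii) gives
$M\le L^{C\sqrt L}S(d)$ and $S(d)\ge e^{-CL^{3/2}}$. Dividing by $S(d)$, we
arrive at
\[
1\le Ce^{-L/2}L^{C\sqrt L}+Ce^{CL^{3/2}-L^2/8}.
\]
This is false for large $L$, so \eqref{main} is proved.

Finally, $\gamma=\gamma(t_0)$ satisfies $\gamma\ge2$ and $\gamma\ge\ln K$. Hence
$K^C\le e^{\gamma^{C+1}}$ and $1/C\ge\gamma^{-C-1}$, and \eqref{main} implies
\eqref{LL}.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of the second assertion of Theorem \ref{t1}]
We construct a family of examples, with all a priori data fixed, in which
$\eps\to0$ and
\begin{equation}\label{ex}
\mathbf d(G_1(T),G_2(T))\ge C^{-1}(\ln|\ln\eps|)^{-12}.
\end{equation}
The idea is to cut away, very quickly, a region where the solution is very
small.

Identify $\R^2$ with $\mathbb C$. Take $T=1$, $a_1=b_1=c_1=0$, $O=\B_2$,
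$O_0=\B_{1/4}$ and $G_1(t)\equiv\B_1$, and let $\Gamma$ be the closed lower
semicircle. The map $\zeta=i(1-x)/(1+x)$ sends $\B_1$ onto the upper half-plane.
Put
\[
u_1=\operatorname{Im}\exp(-\zeta^{1/4}-\zeta^{-1/4}).
\]
Since $\operatorname{Re}\zeta^{\pm1/4}\ge|\zeta|^{\pm1/4}/\sqrt2$, this harmonic
function is smooth on $\overline{\B_1}$. It vanishes on the upper semicircle but
not identically on $\Gamma$. Take $u_0=u_1$ and $f=u_1|_\Gamma$.

Fix $\beta\in C_0^\infty((1,2);[0,1])$ with maximum $1$. Fix a smooth
nondecreasing $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. For small $\ell>0$, put $h=\exp(-\ell^{-1/4}/2)$ and
\[
G_2(t)=\Big\{re^{i\phi}:\ |\phi|\le\pi,\quad
0\le r<1-\ell^3\,\vartheta\Big(\frac{t-1+h}{h}\Big)\beta(\phi/\ell)\Big\}.
\]
These domains decrease in time, and their boundaries are $O(\ell)$-close to the
unit circle in $C^2$. So Conditions \ref{c1} and \ref{c2} hold, Assumption
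\ref{a2} holds with $R_0=1/2$, and Assumption \ref{a3} holds with $E=1$. Also
$\mathbf d(G_1(1),G_2(1))\ge\ell^3$.

The solution $u_2$ is smooth up to the boundary and equals $u_1$ for
$t\le1-h$. The difference $w=u_1-u_2$ vanishes on $\partial G_2(t)$ except where
$\ell<\phi<2\ell$. There $|\zeta|\le2\ell$, so $|w|=|u_1|\le h$. By the maximum
principle, $|w|\le h$ everywhere.

We check Assumption \ref{a1} uniformly in $\ell$. Fix a smooth function
$\tilde f$ on $\overline{\B_1}$ that equals $u_1$ on the circle and vanishes on
the upper half-disc. Put $Y=u_2-\tilde f=(u_1-\tilde f)-w$ and
$\delta=\dist(x,\partial G_2(t))$. Then $|(\partial_t-\Delta)Y|\le C$, and $Y=0$
where $\delta=0$. Moreover $|Y|\le Ch$ where $\delta\le h$, and $|Y|\le C\delta$
at $t=1-h$. In the layer $\delta\le h$ we have $\Delta\delta\le0$ and
$|\partial_t\delta|\le C\ell^3/h\le1/(2h)$, so
\[
(\partial_t-\Delta)\big[h(1-e^{-\delta/h})\big]
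=e^{-\delta/h}\,(\partial_t\delta-\Delta\delta+1/h)\ge1/(2eh).
\]
By comparison, $|Y|\le C\delta$ in the layer. Hence $|\nabla u_2|\le C$ on the
boundary, and then everywhere by the maximum principle. Thus $\kappa_0$ can be
chosen independently of $\ell$.

It remains to estimate the observation. The boundary values of $w$ are supported
in $\{x_1\ge3/4\}$. With $k=1/(4h)$, comparison for $t\ge1-h$ gives
\[
|w|\le\exp\big(k(x_1-3/4)+k^2(t-1+h)\big).
\]
So $|w|\le e^{-1/(16h)}$ on $O_0$, and \eqref{obs} holds with
$\eps=e^{-1/(16h)}$. Then $\ln|\ln\eps|=\ell^{-1/4}/2-\ln16$, which gives
\eqref{ex}.
\end{proof}

\end{document}
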